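# Effective field theory for dilute Fermi systems: leading logarithms to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi-momentum expansion for the ground-state energy of the dilute Fermi gas is known to fourth order. We calculate the highest power of $\ln k_{\rm F}$ at every even order. For spin multiplicities $g>2$ these terms are of the form $(k_{\rm F}a_s)^{2k+2}\ln^k k_{\rm F}$, and we sum them in closed form. We also obtain the leading logarithms at fifth and seventh order. The first of these completes the nonanalytic part of the expansion through fifth order, and the second involves the running four-body coupling. For spin one-half fermions we derive an algebraic recursion for the leading logarithms at all even orders and evaluate the eighth-order double logarithm. All results are analytic.

## I. Introduction

The low-density expansion of the Fermi gas is one of the few controlled results for interacting fermions in three dimensions. Its version with $g>2$ spin states applies to nuclear matter and to SU($g$)-symmetric gases of alkaline-earth atoms [1]. The first three orders are powers of the Fermi momentum $k_{\rm F}$ [2,3]. At fourth order a logarithm appears for $g>2$, as found by Efimov [4]. The complete fourth-order term was calculated in effective field theory (EFT) by Wellenhofer, Drischler, and Schwenk [5,6]. They counted 668 relevant diagrams at fifth order and 21572 at sixth order, which makes a direct extension difficult.

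The logarithms are more accessible, because they obey renormalization-group (RG) equations. Braaten and Nieto [7] developed this approach for the Bose gas. They explained how to obtain the next logarithm, and predicted that the four-body coupling generates a double logarithm. Hammer and Furnstahl [3] carried the method over to fermions, and the occurrence of higher powers of logarithms has been noted [3,8]. Kaiser [9] calculated the logarithm from the second iteration of a three-body contact interaction. For $g=2$, Zhang, Wang, and Tan [10] determined the scale dependence of the leading three-body parameter. To our knowledge, the universal logarithms beyond fourth order have not been calculated for $g>2$, and the leading logarithms have not been determined to all orders for any $g$.

Here, we determine the leading logarithm at all even orders for every $g\geqslant2$, and at fifth and seventh order for $g>2$. As in Ref. [6], we work order by order in zero-temperature many-body perturbation theory (MBPT), so exponentially small pairing effects are excluded. We do not calculate the nonlogarithmic two-body constant at fifth order.

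In Sec. II we show which diagrams carry the leading logarithms. The three-body RG equation for $g>2$ is derived and solved in Sec. III. The odd orders are treated in Sec. IV, and spin one-half fermions in Sec. V. The results for the energy are collected in Sec. VI, and Sec. VII gives a summary.

## II. Effective field theory and counting of logarithms

We set $\hbar=M=1$ and consider the general SU($g$)-symmetric contact Lagrangian

$$
\mathscr L=\psi^\dagger\Big[i\partial_t+\frac{\nabla^2}{2}\Big]\psi-\frac{C_0}{2}(\psi^\dagger\psi)^2-\frac{D_0}{6}(\psi^\dagger\psi)^3-\frac{F_0}{24}(\psi^\dagger\psi)^4+\ldots, \tag{1}
$$

with $C_0=4\pi a_s$. Interactions that contain time derivatives or vanish on shell are removed by field redefinitions. We use dimensional regularization (DR) with minimal subtraction at the scale $\mu$, and define $\ell=\ln(\mu/\Lambda_0)$ with $\Lambda_0$ a fixed reference scale.

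In the notation of Ref. [6], the energy density is

$$
\mathcal E=n\varepsilon_{\rm F}\Big[\frac35+(g-1)\sum_{\nu\geqslant1}\mathcal C_\nu\Big], \tag{2}
$$

where $n=g\rho$, $\rho=k_{\rm F}^3/(6\pi^2)$, and $\varepsilon_{\rm F}=k_{\rm F}^2/2$. The term $\mathcal C_\nu$ is $k_{\rm F}^\nu$ times a polynomial in $\ln(k_{\rm F}/\Lambda_0)$. We write $x=k_{\rm F}a_s$.

### A. Running couplings

In relativistic EFTs the leading logarithms follow from one-loop divergences [11]. Here that role is played by two-loop divergences, as we now show.

An $m_i$-body coupling $\lambda_i$ with $2j_i$ derivatives has length dimension $\sigma_i=3m_i-5+2j_i$. Suppose that a diagram with $L$ loops and vertices $v$ renormalizes $\lambda_i$. Then

$$
\sum_v\sigma_v=\sigma_i,\qquad \sum_v(m_v-1)=m_i-1+L. \tag{3}
$$

These relations express dimensional analysis and loop counting, so field redefinitions respect them.

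The overall divergence is a polynomial in the momenta whose degree is $3L$ plus an even integer. Parity requires this degree to be even. Hence only $L=2,4,\ldots$ contribute to $d\lambda_i/d\ell$. Two-body diagrams are products of one-loop integrals, and so two-body couplings do not run.

Define

$$
d_i=\tfrac12(\sigma_i-m_i+1)=m_i-2+j_i. \tag{4}
$$

By Eq. (3), an $L$-loop term in $d\lambda_i/d\ell$ has $\sum_vd_v=d_i-L/2$. All couplings in it have $\sigma_v<\sigma_i$, and integration over $\ell$ raises the degree by one. By induction on $\sigma_i$, the coupling $\lambda_i$ is a polynomial in $\ell$ of degree at most $d_i$.

The power $\ell^{d_i}$ can arise only for $L=2$, and only if every coupling in the term attains its own bound. The only two-body coupling that does so is $C_0$. The highest powers therefore solve the two-loop RG equations with vanishing initial values and with $C_0$ as the only two-body coupling. We denote equality of highest powers by $\simeq$.

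### B. Ground-state energy

The energy is independent of $\mu$, and in it we always set $\mu=k_{\rm F}$. The renormalized MBPT integrals are then pure numbers, and all logarithms reside in the couplings.

A product of couplings that contributes to $\mathcal C_\nu$ has degree at most $(\nu-S)/2$ in $\ell$, where $S=\sum_v(m_v-1)$. The integers $S$ and $\nu$ have the same parity. A logarithm requires a vertex with $m_v\geqslant3$, and so $S\geqslant2$. This leaves two cases:

- For $\nu=2k+2$ the highest power is $\ell^k$. It comes only from the first-order diagram with a three-body vertex ($S=2$).
- For $\nu=2k+3$ the highest power is again $\ell^k$. It comes only from the first-order diagram with a four-body vertex and from the diagrams with one three-body and one $C_0$ vertex ($S=3$).

### C. Spin one-half fermions

For $g=2$ the $D_0$ operator vanishes, and every many-body coupling has $d_i\geqslant2$. The bound on its degree then improves to $d_i-1$.

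To see this, repeat the induction. Terms in $d\lambda_i/d\ell$ that contain only two-body couplings integrate to degree one. Terms with $N\geqslant1$ many-body couplings integrate to degree at most $d_i-L/2-N+1$.

For three-body couplings with $j_i\geqslant2$, the bound is thus attained only by two-loop terms with one three-body vertex and two $C_0$ vertices. The highest power in $\mathcal C_{2k+4}$ is $\ell^k$, and it again comes from the first-order three-body diagram.

## III. Three-body coupling for higher spins

In the center-of-mass frame, three particles have kinetic energy $k^2+3q^2/4$. Here $\mathbf k$ is the relative momentum of a pair and $\mathbf q$ the momentum of the spectator. We denote the total energy by $E$ and write $\int_{\mathbf q}=\int d^3q/(2\pi)^3$.

The symbol $\doteq$ extracts the coefficient of the logarithmic ultraviolet divergence, e.g., $\int_{\mathbf q}q^{-3}\doteq1/(2\pi^2)$. This coefficient enters the RG equation with the opposite sign.

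### A. Two-loop divergences

By Eq. (3) there are three classes of two-loop diagrams.

**(i) Four $C_0$ vertices.** These give the known constant term [3,6,7]

$$
\frac{dD_0}{d\ell}=\eta a_s^4,\qquad \eta=64\pi(4\pi-3\sqrt3). \tag{5}
$$

It acts only in the totally antisymmetric spin channel, where the orbital wave function is symmetric. The other two classes conserve the spin symmetry, so the highest powers of $\ell$ stay in this channel. We show next that they preserve the form

$$
D(E)=D_0+D_2E+D_4E^2+\ldots \tag{6}
$$

of the on-shell vertex, with no further dependence on the momenta.

**(ii) One three-body vertex and two $C_0$ vertices.** For a polynomial $P$, the pair bubble in DR is

$$
\int_{\mathbf k}\frac{P(\mathbf k,\mathbf q)}{E-3q^2/4-k^2}=\frac{\kappa(q)}{4\pi}\,\bar P(\mathbf q),\qquad \kappa=\sqrt{3q^2/4-E}. \tag{7}
$$

Here $\bar P$ is the average over the direction of $\mathbf k$, evaluated at $k^2=-\kappa^2$.

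A diagram factorizes into finite bubbles unless both $C_0$ vertices lie on the same side of the three-body vertex and act on different pairs. In that case, let $\mathbf p$ be the external momentum of the spectator at the outer vertex. The diagram equals

$$
-4\pi a_s^2D\int_{\mathbf q}\frac{\kappa(q)}{q^2+\mathbf p\cdot\mathbf q+p^2-E}\doteq-\frac{a_s^2D}{\sqrt3\pi}(E-2p^2). \tag{8}
$$

To obtain the divergence we used

$$
\kappa=\frac{\sqrt3}{2}q\Big[1-\frac{2E}{3q^2}-\frac{2E^2}{9q^4}+\ldots\Big] \tag{9}
$$

and the angular average $q^{-2}[1+(E-2p^2/3)/q^2+\ldots]$ of the propagator.

There are six ordered choices of the two pairs, and on shell $p_1^2+p_2^2+p_3^2=2E$. The dependence on the individual momenta therefore cancels in the sum. Each side of the vertex contributes $\gamma a_s^2ED$, with

$$
\gamma=\frac{2}{\sqrt3\pi}=0.36755. \tag{10}
$$

**(iii) Two three-body vertices.** Equations (7) and (9) give

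$$
\frac{D^2}{4\pi}\int_{\mathbf q}\kappa(q)\doteq-\frac{E^2D^2}{24\sqrt3\pi^3}. \tag{11}
$$

This is the divergence studied in Ref. [9]. It must be kept, since it contributes to the leading logarithms from eighth order on.

### B. Solution of the RG equation

All three contributions are functions of $E$ alone. The infinite set of RG equations for the $D_{2j}$ thus reduces to one Riccati equation,

$$
\frac{\partial D}{\partial\ell}=\eta a_s^4-2\gamma a_s^2E\,D+\frac{E^2D^2}{24\sqrt3\pi^3},\qquad D|_{\ell=0}=0. \tag{12}
$$

Let $u=a_s^2E$ and $Y=\eta a_s^4/(uD)$. Then $\partial_\ell Y=-u[(Y-\gamma)^2+\omega^2]$, where

$$
\omega^2=\frac{\eta}{24\sqrt3\pi^3}-\gamma^2=\gamma^2\Big(\frac{8\pi}{\sqrt3}-7\Big),\qquad\omega=1.00728. \tag{13}
$$

The solution that diverges at $\ell=0$ is $Y=\gamma+\omega\cot(\omega u\ell)$. Hence

$$
D(E)\simeq\eta a_s^4\,\ell\;\Phi(a_s^2E\ell),\qquad \Phi(z)=\frac{1}{\gamma z+\omega z\cot\omega z}. \tag{14}
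$$

The expansion of $\Phi$ is

$$
\Phi(z)=1-\frac{2}{\sqrt3\pi}z+\frac{16(2\pi-\sqrt3)}{9\sqrt3\pi^2}z^2-\frac{8(16\pi-11\sqrt3)}{27\pi^3}z^3+\ldots. \tag{15}
$$

In particular, $D_2\simeq-\gamma\eta a_s^6\ell^2$.

### C. Comparison with the three-body Schrödinger equation

Equation (14) is periodic in $\ell$ with period $\pi/(\omega u)$. We can check this without diagrams, using the Bessel-function method of Macek, Ovchinnikov, and Gasaneo [12].

Let $R$ be the hyperradius and $r=R\sin\alpha$ the separation of a pair. Consider a superposition of the free solutions

$$
R^{-2}J_s(\sqrt ER)\,\frac{\sin[s(\pi/2-\alpha)]}{\sin2\alpha},
$$

summed over the three pairs, with coefficients $A_s$ and $s\in\delta+\mathbb Z$. Impose the zero-range condition $\partial_r(r\Psi)=-r\Psi/a_s$ at $r=0$, and use $2sJ_s(y)/y=J_{s-1}(y)+J_{s+1}(y)$. This gives

$$
b_s=\frac{a_s\sqrt E}{2}\,G(s)\,(b_{s+1}+b_{s-1}),\qquad G(s)=\frac{X(s)}{s\sin(\pi s/2)}, \tag{16}
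$$

where $X(s)=s\cos(\pi s/2)-(8/\sqrt3)\sin(\pi s/6)$ and $b_s=A_sX(s)/s$.

The function $G$ has residue $6/\pi$ at $s=\pm2$ and residue $2\theta/\pi$ at $s=0$, with $\theta=1-4\pi/(3\sqrt3)$. It has no pole at $s=\pm4$. Also, $G(\pm1)=\mp4/\sqrt3$ and $G(\pm3)=\pm8/(3\sqrt3)$.

For $\delta=O(u)$ we eliminate the odd terms. The vector $(b_{2+\delta},b_\delta,b_{-2+\delta})$ then satisfies, to leading order,

$$
\delta\,\mathbf b=\gamma u\begin{pmatrix}-1&-3&0\\-\theta&0&\theta\\0&3&1\end{pmatrix}\mathbf b. \tag{17}
$$

The nonzero eigenvalues obey $\delta^2=\gamma^2u^2(1+6\theta)=-\omega^2u^2$. The ratio of the two solutions thus contains the factor $R^{2i\omega u}$, whose period in $\ln R$ is $\pi/(\omega u)$, as required. This check involves all three coefficients of Eq. (12).

## IV. Odd orders for higher spins

From here on, $\langle\ldots\rangle$ denotes the average over three independent momenta $\mathbf k_{1,2,3}$ in the unit sphere. Their center-of-mass energy is

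$$
e=\frac16\sum_{i<j}(\mathbf k_i-\mathbf k_j)^2. \tag{18}
$$

At orders five and seven we need the three-body vertex off shell. In our operator basis it is $D_0+D_2(E_{\rm in}+E_{\rm out})/2$, where $E_{\rm in}$ and $E_{\rm out}$ are the center-of-mass kinetic energies.

### A. Three-body vertex at second order

One three-body vertex and one $C_0$ vertex can be joined by two or by four lines. The first diagram is anomalous and vanishes at zero temperature.

In the second diagram, one line of the three-body vertex is closed. This line carries one of $g-2$ spin states. In units of $k_{\rm F}$, let the other two particles have total momentum $2\mathbf P$ and relative momenta $\mathbf k$ and $\mathbf k'$. A third particle with momentum $\mathbf h$ adds $(\mathbf h-\mathbf P)^2/3$ to the center-of-mass energy. Averaging over $\mathbf h$ gives the two-body interaction

$$
\delta V=(g-2)\rho\Big[D_0+D_2k_{\rm F}^2\Big(\frac{k^2+k'^2}{2}+\frac{P^2}{3}+\frac15\Big)\Big]. \tag{19}
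$$

We insert the cross term $2C_0\,\delta V$ into the second-order energy and expand the Pauli factor $(1-n_3)(1-n_4)$ of the intermediate states. The term without occupation numbers has vanishing principal value in DR. The term $n_3n_4$ vanishes by antisymmetry under $\mathbf k\leftrightarrow\mathbf k'$. The two linear terms are equal, and give

$$
\delta\mathcal E=\binom g2\frac{4C_0\rho^3}{k_{\rm F}^2}\Big\langle\frac{\delta V}{\Delta}\Big\rangle,\qquad \Delta=k'^2-k^2=(\mathbf k_1-\mathbf k_3)\cdot(\mathbf k_2-\mathbf k_3), \tag{20}
$$

with the principal value understood. The factor that multiplies $D_2k_{\rm F}^2$ in Eq. (19) equals

$$
\tfrac13\big(k_1^2+k_2^2-\mathbf k_1\cdot\mathbf k_2\big)+\tfrac12\Delta+\tfrac15 .
$$

We therefore need the averages $J_{0,1,2}=\langle w/\Delta\rangle$ for $w=1$, $k_2^2$, and $\mathbf k_1\cdot\mathbf k_2$.

Take the polar axis along $\mathbf k_1-\mathbf k_3$. Let $z_1$, $y$, and $z$ be the longitudinal components of $\mathbf k_1$, $\mathbf k_2$, and $\mathbf k_3$, so that $\Delta=(z_1-z)(y-z)$. Let $1-r^2$ be the common squared transverse momentum of $\mathbf k_1$ and $\mathbf k_3$. Then

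$$
\Big\langle\frac w\Delta\Big\rangle=\frac{27}{8}\int_{-1}^1\!dz\int_{|z|}^1\!r\,dr\int_z^r\!dz_1(z_1-z)\;\mathcal P\!\!\int_{-1}^1\!dy\,\frac{(1-y^2)\,\bar w}{y-z}. \tag{21}
$$

Here $\bar w=1$, $(1+y^2)/2$, and $z_1y$, respectively, is the average of $w$ over the transverse part of $\mathbf k_2$. With $Q=\ln[(1+z)/(1-z)]$ we find

$$
\begin{aligned}
J_0&=\frac94\int_0^1\!dz\,(z-z^4)\big[2z+(1-z^2)Q\big]=\frac{9}{70}(11-2\ln2),\\
J_1&=\frac98\int_0^1\!dz\,(z-z^4)\Big[\frac{2z}{3}+2z^3+(1-z^4)Q\Big]=\frac{23}{30}-\frac{\ln2}{5},\\
J_2&=\frac9{20}\int_0^1\!dz\,(1-z^5)\Big[\frac43-2z^2-z(1-z^2)Q\Big]=\frac{37}{210}+\frac{\ln2}{35}.
\end{aligned} \tag{22}
$$

Two known coefficients test these values. First, $8J_0/(9\pi^2)$ is the coefficient of $x^2$ in $\mathcal C_2$. Second, replacing $\delta V$ by the effective-range vertex gives $4(1+J_1-J_2)/(9\pi^2)=0.0644872$ for the coefficient of $x^3k_{\rm F}r_s$, in agreement with Ref. [6].

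The contribution of Eq. (20) to $\sum_\nu\mathcal C_\nu$ is

$$
(g-2)\frac{2x}{27\pi^5}\big[J_0k_{\rm F}^4D_0+J_*k_{\rm F}^6D_2\big], \tag{23}
$$

where

$$
J_*=\frac{2J_1-J_2}{3}+\frac12+\frac{J_0}{5}=\frac{1297-204\ln2}{1050}. \tag{24}
$$

### B. Running of the four-body coupling

By Sec. II A, the $\ell^2$ term of $F_0$ is determined by the term $C_0^3D_0$ in its RG equation, as anticipated in Ref. [7]. The coupling $F_0$ acts only on orbitally symmetric states, so its running is the same as for four bosons.

Ultraviolet divergences do not depend on the state. We can therefore read off this term from the two-loop energy of a condensate of density $n_B$. Redundant operators do not affect this energy, and the derivative interactions in our basis vanish at tree level. The tree-level energy is

$$
U=\frac{C_0}{2}n_B^2+\frac{D_0}{6}n_B^3+\frac{F_0}{24}n_B^4 .
$$

Write $\psi=\sqrt{n_B}+\varphi$ and $\zeta=n_BU''$. The Bogoliubov modes have energies $\Omega_i=\sqrt{\epsilon_i(\epsilon_i+2\zeta)}$, with $\epsilon_i=k_i^2/2$, and structure factors $S_i=\epsilon_i/\Omega_i$. The cubic interaction is

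$$
\sqrt{n_B}\,U''(\varphi+\varphi^\dagger)\varphi^\dagger\varphi+\tfrac16n_B^{3/2}U'''(\varphi+\varphi^\dagger)^3 .
$$

It creates three quasiparticles, with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$, with the amplitude

$$
V=\sqrt{\frac{S_1S_2S_3}{n_B}}\bigg[\frac\zeta2\Big(3-\sum_{i<j}\frac1{S_iS_j}\Big)+n_B^2U'''\bigg]. \tag{25}
$$

All two-loop terms are products of finite one-loop integrals, except for

$$
\mathcal E_{\rm sun}=-\frac16\int_{\mathbf k_1}\!\int_{\mathbf k_2}\frac{V^2}{\Omega_1+\Omega_2+\Omega_3}. \tag{26}
$$

Its logarithmic divergence comes from the terms of degree $-6$ at large momenta. We use $S_i=1-\zeta/\epsilon_i+3\zeta^2/(2\epsilon_i^2)+\ldots$ and $\Omega_i=\epsilon_i+\zeta+\ldots$, and set $T=\sum_i\epsilon_i$.

The part of the integrand without $U'''$ gives $(\zeta^4/n_B)\big(\sum_i\epsilon_i^{-1}\big)^2/T$. The part linear in $U'''$ is

$$
\zeta n_BU'''\,\frac{3S_1S_2S_3-\sum_iS_i}{\sum_i\Omega_i}\;\to\;\zeta^3n_BU'''\bigg[\frac3T\Big(\sum_i\frac1{\epsilon_i^2}+\sum_{i<j}\frac1{\epsilon_i\epsilon_j}\Big)+\frac6{T^2}\sum_i\frac1{\epsilon_i}\bigg]. \tag{27}
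$$

The part quadratic in $U'''$ starts at order $n_B^5$ and is not needed.

Three integrals occur:

$$
\begin{aligned}
\iint\frac1{k_1^2k_2^2T}&\doteq I_1=\frac1{24\pi^2},\\
\iint\frac1{k_1^4T}&\doteq I_2=-\frac{\sqrt3}{16\pi^3},\\
\iint\frac1{k_1^2T^2}&\doteq I_3=\frac{\sqrt3}{24\pi^3}.
\end{aligned} \tag{28}
$$

The first two are evaluated in Refs. [6,13]. The third follows from $\int_{\mathbf k}(k^2+\kappa^2)^{-2}=1/(8\pi\kappa)$ with $\kappa=\sqrt3k_1/2$. Thus

$$
\mathcal E_{\rm sun}\doteq-\frac{\zeta^4}{n_B}(4I_1+2I_2)-6\zeta^3n_BU'''(I_1+I_2+I_3)+O(n_B^5). \tag{29}
$$

We now insert $\zeta=C_0n_B+D_0n_B^2+\ldots$ and $U'''=D_0+\ldots$, and require the total energy to be independent of $\mu$. The $n_B^3$ term reproduces Eq. (5), i.e., Wu's logarithm [14]. The $n_B^4$ term gives

$$
\frac{dF_0}{d\ell}\simeq24\,(22I_1+14I_2+6I_3)\,C_0^3D_0=64(22\pi-15\sqrt3)\,a_s^3D_0. \tag{30}
$$

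Hence $F_0\simeq32(22\pi-15\sqrt3)\,\eta a_s^7\ell^2$. In the Fermi gas the first-order energy is $\binom g4\rho^4F_0$, which contributes to $\mathcal C_7$ the amount

$$
(g-2)(g-3)\frac{k_{\rm F}^7F_0}{2592\pi^6}. \tag{31}
$$

## V. Leading logarithms for spin one-half fermions

Let particles 1 and 2 have the same spin and particle 3 the opposite spin. Define $\mathbf v=\mathbf p_1-\mathbf p_2$. The leading antisymmetrized three-body vertex is $W=\lambda\,\mathbf v_{\rm out}\cdot\mathbf v_{\rm in}$.

The running of $\lambda$ follows from Ref. [10]. There, the scattering hypervolume corresponds to $2\lambda$, the reference length to $1/\mu$, and the $P$-wave scattering volumes equal $a_p^3/3$. In our notation the result is $d\lambda/d\ell=-B$, with

$$
B=\frac{4\pi}{9}a_s^3\Big[4w_0^2\Big(7\sqrt3-\frac{24}\pi\Big)a_s^3-18w_0a_s^2r_s-6(3\sqrt3+2\pi)a_p^3\Big]. \tag{32}
$$

Here $w_0=\sqrt3-\pi/3$, $r_s$ is the effective range, and $a_p$ is the $P$-wave scattering length. Equation (32) shows that the cancellation of $S$-wave logarithms for $g=2$ described in Ref. [6] does not persist at sixth order.

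By Sec. II C, all higher leading logarithms follow from the diagrams of class (ii). Suppose that the vertex depends on the outgoing momenta through

$$
\mathbf p_1h(p_1^2)-\mathbf p_2h(p_2^2), \tag{33}
$$

where $h$ is a polynomial that may also depend on $E$. The choice $h=1$ gives $\mathbf v$.

In Eq. (7), the average of Eq. (33) is $\mathbf qH(q^2)$ if particle 1 is the spectator, and $-\mathbf qH(q^2)$ if particle 2 is. Setting $\mathbf p_1=\mathbf q$ and $\mathbf p_2=-\mathbf q/2+\mathbf k$ gives the polynomial

$$
H(q^2)=h(q^2)+\frac12\int_{-1}^1\!dt\,\Big(\frac12-\frac{kt}q\Big)h\Big(E-\frac{q^2}2-qkt\Big),\qquad k^2=E-\frac{3q^2}4. \tag{34}
$$

The second rescattering, with particle 1 as the spectator with momentum $\mathbf p$, yields

$$
4\pi a_s^2\int_{\mathbf q}\frac{\kappa(q)\,\mathbf qH(q^2)}{q^2+\mathbf p\cdot\mathbf q+p^2-E}\doteq\mathbf p\,(\Gamma h)(p^2). \tag{35}
$$

The opposite order of rescatterings gives the same function of $\mathbf p_2$ with a minus sign. The form (33) is therefore preserved.

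We expand Eq. (35) in $\mathbf p\cdot\mathbf q$. The angular average of $\mathbf q(\mathbf p\cdot\mathbf q)^{2j+1}$ is $\mathbf p\,p^{2j}q^{2j+2}/(2j+3)$, so

$$
(\Gamma h)(p^2)=-\frac{2a_s^2}\pi\bigg[\kappa(q)H(q^2)\sum_{j\geqslant0}\frac{p^{2j}q^{2j+4}}{(2j+3)(q^2+p^2-E)^{2j+2}}\bigg]_{1/q}. \tag{36}
$$

The bracket denotes the coefficient of $1/q$ at large $q$. Only finitely many $j$ contribute, so Eqs. (34) and (36) define a purely algebraic map on polynomials. We use the same symbol $\Gamma$ for its action on the functions (33).

The RG equation for the highest powers is

$$
\partial_\ell W=-B\,\mathbf v_{\rm out}\cdot\mathbf v_{\rm in}-(\Gamma_{\rm out}+\Gamma_{\rm in})W ,
$$

and its solution is

$$
W\simeq-B\int_0^\ell\!ds\;(\exp[-s\Gamma]\,\mathbf v)_{\rm out}\cdot(\exp[-s\Gamma]\,\mathbf v)_{\rm in}. \tag{37}
$$

For the first step, $h=1$ gives $H=3/2$ and

$$
(\Gamma1)(p^2)=\frac{\sqrt3a_s^2}\pi\Big(\frac7{10}p^2-\frac23E\Big). \tag{38}
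$$

## VI. Ground-state energy beyond fourth order

We now collect the results, with $\ell=\ln(k_{\rm F}/\Lambda_0)$. A change of $\Lambda_0$ or of the subtraction scheme affects only lower powers of $\ell$ at each order.

### A. Higher spins

The first-order three-body energy is $\binom g3\rho^3\langle D(k_{\rm F}^2e)\rangle$. With Eq. (14), the sum of the leading logarithms of all even orders is

$$
\boxed{\;\sum_{k\geqslant1}\mathcal C_{2k+2}\simeq(g-2)\,c\,x^4\ell\,\bigg\langle\frac1{\gamma z+\omega z\cot\omega z}\bigg\rangle_{z=e\,x^2\ell}\;} \tag{39}
$$

Here $\gamma$ and $\omega$ are given by Eqs. (10) and (13), and

$$
c=\frac{\eta}{108\pi^4}=\frac{16(4\pi-3\sqrt3)}{27\pi^3}
$$

is Efimov's coefficient.

The moments of $e$ are rational numbers. Writing $3e=\sum_ik_i^2-\sum_{i<j}\mathbf k_i\cdot\mathbf k_j$ and using $\langle k_i^{2j}\rangle=3/(2j+3)$, one finds

$$
\langle e\rangle=\frac35,\qquad\langle e^2\rangle=\frac{74}{175},\qquad\langle e^3\rangle=\frac{314}{945}. \tag{40}
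$$

At fifth order, $C_0D_0$ is the only product of couplings that contains a many-body coupling. Equation (23) therefore gives the entire nonanalytic and three-body content of this order:

$$
\boxed{\;\mathcal C_5=(g-2)\frac{11-2\ln2}{105\pi^5}\,x\,k_{\rm F}^4\big[D_0(\Lambda_0)+\eta a_s^4\ell\big]+A_5k_{\rm F}^5\;} \tag{41}
$$

The constant $A_5$ depends only on $g$ and on two-body parameters. Adding the first term to the result of Ref. [6] reduces the unknown remainder in Eq. (2) from $O(k_{\rm F}^5\ln k_{\rm F})$ to $O(k_{\rm F}^5)$.

The seventh-order double logarithm is the sum of Eq. (31) and the $D_2$ term of Eq. (23). Table I lists it together with the other low-order coefficients.

**Table I.** Leading logarithm in $\mathcal C_\nu/(g-2)$. The first row is the known result [4].

| Term | Coefficient divided by $c$ | Value of the coefficient |
|---|---|---|
| $x^4\ell$ | $1$ | $0.14086$ |
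| $x^5\ell$ | $\dfrac{36(11-2\ln2)}{35\pi}$ | $0.44337$ |
| $x^6\ell^2$ | $-\dfrac{2\sqrt3}{5\pi}$ | $-0.03106$ |
| $x^7\ell^2$ | $\dfrac{4(22\pi-15\sqrt3)}{3\pi^2}(g-3)-\dfrac{8(1297-204\ln2)}{525\sqrt3\pi^2}$ | $0.8208(g-3)-0.1451$ |
| $x^8\ell^3$ | $\dfrac{1184(2\pi-\sqrt3)}{1575\sqrt3\pi^2}$ | $0.02819$ |
| $x^{10}\ell^4$ | $-\dfrac{2512(16\pi-11\sqrt3)}{25515\pi^3}$ | $-0.01396$ |

The fifth-order term multiplies both Efimov's logarithm and the $D_0$ contribution by $1+3.148\,x$. This correction is about 30% already at $x=0.1$, so it matters if $D_0$ is to be extracted from the equation of state.

The full Fermi-momentum expansion is divergent [6], but the series in Eq. (39) converges. The pole of $\Phi$ nearest to the origin lies at $z=-\omega^{-1}\arctan(\omega/\gamma)=-1.212$. Since $0\leqslant e\leqslant3/2$, the series converges for $x^2|\ell|<0.808$. For the customary choice $\Lambda_0=1/|a_s|$ this includes all $|x|\leqslant1$. Subleading logarithms are, however, suppressed only when $|\ell|$ is large.

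### B. Spin one-half fermions

The first-order energy, summed over the two spin configurations, is $\rho^3\langle W\rangle$. Measuring momenta in units of $k_{\rm F}$, so that $a_s^2\to x^2$ in $\Gamma$, we obtain from Eq. (37)

$$
\boxed{\;\sum_{k\geqslant1}\mathcal C_{2k+4}\simeq-\frac{Bk_{\rm F}^6}{36\pi^4}\int_0^\ell\!ds\,\big\langle|\exp[-s\Gamma]\,\mathbf v|^2\big\rangle\;} \tag{42}
$$

Here $E=e$ and $\mathbf p_i=\mathbf k_i-(\mathbf k_1+\mathbf k_2+\mathbf k_3)/3$. The identity holds order by order in $x^2\ell$.

The averages needed at eighth order are

$$
\langle v^2\rangle=\frac65,\qquad\langle v^2e\rangle=2\langle e^2\rangle=\frac{148}{175},\qquad\big\langle\mathbf v\cdot(\mathbf p_1p_1^2-\mathbf p_2p_2^2)\big\rangle=3\langle p_1^4\rangle=\frac{24}{35}.
$$

Equation (38) then gives $\langle\mathbf v\cdot\Gamma\mathbf v\rangle=-44\sqrt3x^2/(525\pi)$, and so

$$
\mathcal C_6+\mathcal C_8\simeq-\frac{Bk_{\rm F}^6}{30\pi^4}\,\ell\,\Big[1+\frac{22\sqrt3}{315\pi}\,x^2\ell\Big]. \tag{43}
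$$

The sixth-order term is a direct consequence of Ref. [10]. The new result is that every higher leading logarithm in Eq. (42) is a universal multiple of it, with $r_s$ and $a_p$ entering only through $B$. For $r_s=a_p=0$, the eighth-order term is $-1.548\times10^{-4}\,x^8\ell^2$.

## VII. Summary

We have determined the leading logarithms of the dilute Fermi gas at all even orders in the Fermi momentum. For $g>2$ they follow from a single Riccati equation for the energy-dependent three-body coupling, and their sum is Eq. (39). The frequency $\omega$ in this formula was confirmed independently from the three-body Schrödinger equation. For $g=2$ they are given by Eq. (42) and the recursion in Eqs. (34) and (36).

For $g>2$ we have also calculated the leading logarithms at fifth and seventh order. Together with Ref. [6], Eq. (41) fixes all nonanalytic terms and the full dependence on three-body forces through fifth order. The constant $A_5$, the subleading logarithms from sixth order on, and the leading logarithms at odd orders beyond the seventh remain to be calculated.

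## References

[1] M. A. Cazalilla and A. M. Rey, Rep. Prog. Phys. **77**, 124401 (2014).

[2] K. Huang and C. N. Yang, Phys. Rev. **105**, 767 (1957); T. D. Lee and C. N. Yang, Phys. Rev. **105**, 1119 (1957).

[3] H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A **678**, 277 (2000).

[4] V. N. Efimov, Phys. Lett. **15**, 49 (1965); M. Ya. Amusia and V. N. Efimov, Ann. Phys. **47**, 377 (1968).

[5] C. Wellenhofer, C. Drischler, and A. Schwenk, Phys. Lett. B **802**, 135247 (2020).

[6] C. Wellenhofer, C. Drischler, and A. Schwenk, *Effective field theory for dilute Fermi systems at fourth order*, arXiv:2102.05966.

[7] E. Braaten and A. Nieto, Phys. Rev. B **55**, 8090 (1997).

[8] R. J. Furnstahl, *Three-body interactions in many-body effective field theory*, arXiv:nucl-th/0307099.

[9] N. Kaiser, *Exact calculation of three-body contact interaction to second order*, arXiv:1203.6283.

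[10] J. Zhang, Z. Wang, and S. Tan, *Three-body scattering hypervolume of two-component fermions in three dimensions*, arXiv:2501.05194.

[11] S. Weinberg, Physica A **96**, 327 (1979); M. Büchler and G. Colangelo, Eur. Phys. J. C **32**, 427 (2003).

[12] J. H. Macek, S. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **72**, 032709 (2005); **73**, 032704 (2006).

[13] E. Braaten and A. Nieto, Eur. Phys. J. B **11**, 143 (1999).

[14] T. T. Wu, Phys. Rev. **115**, 1390 (1959).
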